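\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Hydrodynamic reductions of multi-dimensional dispersionless PDEs: integrability from a single reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The standard integrability test for a dispersionless PDE asks for hydrodynamic reductions depending on arbitrary functions. We prove that one reduction is sufficient, provided it has enough components and its characteristic speeds satisfy no extra relation of low degree. For a three-dimensional Hirota type equation seven components suffice and six do not, and an analogous sharp bound holds in every dimension. For a general quasilinear system, integrable or not, we show that every regular reduction comes from an involutive system of constraints once a bounded number of its Riemann invariants are frozen.
\end{abstract}

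\section{Introduction}

We study multi-phase solutions of quasilinear systems
\begin{equation}
A^0(u)u_{x^0}+A^1(u)u_{x^1}+\dots+A^d(u)u_{x^d}=0
\label{1}
\end{equation}
in $d+1\geq 3$ independent variables. Here $u=(u^1,\dots,u^m)$, and the number of equations may exceed $m$. All our considerations are local and holomorphic. An $n$-component {\it hydrodynamic reduction} consists of a function $u(R^1,\dots,R^n)$ and commuting systems
\begin{equation}
R^i_{x^\alpha}=\xi^i_\alpha(R)\,R^i_{x^0},\qquad \alpha=1,\dots,d,
\label{R}
\end{equation}
such that $u(R)$ solves (\ref{1}) whenever $R$ solves (\ref{R}). We call $\xi^i=(\xi^i_1,\dots,\xi^i_d)$ the {\it characteristic points}. Commutativity means that $\partial_j\xi^i$ is proportional to $\xi^j-\xi^i$ for $i\ne j$, where $\partial_j=\partial/\partial R^j$ \cite{Tsarev}. The system (\ref{1}) becomes $A(u,\xi^i)\partial_iu=0$, where $A(u,\xi)=A^0+\sum\xi_\alpha A^\alpha$.

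Building on \cite{GT}, Ferapontov and Khusnutdinova \cite{FK1,FK2} called (\ref{1}) {\it integrable} if, for every $n$, its $n$-component reductions depend on $(d-1)n$ arbitrary functions of one variable. They observed that it is enough to test $n=3$. In \cite{FK2} they also proposed that the reductions of an equation failing the test reveal constraints which make it integrable in fewer dimensions, and they carried this out for the second flow of the dispersionless KP (dKP) hierarchy.

The test has since been used to classify Hirota type equations \cite{FHK,FKN}. It has been axiomatized \cite{OS} and recast geometrically \cite{Smith,Cal}, and for several classes it is equivalent to the Einstein--Weyl or self-duality property of all solutions \cite{FKr1,FKN}. These criteria all require a complete family of objects, for instance three-component reductions through every admissible triple of characteristic points. To our knowledge, it has not been determined what follows from the existence of {\it one} reduction, and the reconstruction of constraints has not been justified beyond examples. This paper addresses both questions.

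We fix a dispersion relation $\Delta(u,\xi)$ and a polarization vector $r(u,\xi)$. These are polynomials in $\xi$, of degrees at most $\delta$ and $\rho$, such that $Ar=0$ on the dispersion variety $X_u=\{\xi:\Delta(u,\xi)=0\}$. For $m\times m$ systems one takes $\Delta=\det A$ and $r=({\rm adj}\,A)c$ with a generic constant vector $c$. Put $\sigma(\xi,\eta)=\Delta_\xi(u,\xi)\cdot(\eta-\xi)$. A reduction is {\it regular} if $\xi^i\in X_u$, $\partial_iu=h_i\,r(u,\xi^i)$ with $h_i\neq0$, and
$$
\sigma(\xi^i,\xi^j)\neq0,\qquad r(u,\xi^i)\wedge r(u,\xi^j)\neq0,\qquad i\neq j .
$$
These are the usual non-resonance conditions, under which the reduction is governed by a Gibbons--Tsarev system
\begin{equation}
\partial_iu=h_i\,r(\xi^i),\qquad \partial_j\xi^i=h_j\,a(\xi^i,\xi^j),\qquad \partial_jh_i=h_ih_j\,b(\xi^i,\xi^j).
\label{GT}
\end{equation}
Here $i\ne j$, the dependence on $u$ is suppressed, and $a,b$ are rational functions given in Sect.~3. Put $\kappa=\delta+2\rho+1$.

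\medskip

{\bf Theorem 1.} {\it Let each $X_u$ be irreducible, and let the vectors $r(u,\xi)$, $\xi\in X_u$, span $\mathbb C^m$. Suppose that (\ref{1}) has one regular reduction with the following property: at every $R$, a polynomial of degree at most $4\kappa$ which vanishes at all but two of the characteristic points vanishes on $X_u$. Then (\ref{1}) is integrable on the open set of $u$ swept out by this reduction.

In three dimensions every regular reduction with $n\geq4\kappa\delta+3$ has this property. In particular, a three-dimensional $m\times m$ system with irreducible dispersion curve of degree $m$ is integrable if it has one regular reduction with $12m^2$ components.}

\medskip

To describe what happens in general, we formalize the constraints of \cite{FK2}. They are additional dispersion relations whose coefficients are new dependent variables.

\medskip

{\bf Definition.} {\it An involutive constraint for (\ref{1}) consists of a manifold $W$ with a map $u(z)$, $z\in W$, polynomials $P_\nu(z,\xi)$ whose common zero sets $Y_z\subset X_{u(z)}$ have no isolated points, and a vector field $s(z,\xi)$ on $W$, rational in $\xi$, with $u_z\cdot s=r$ on $Y_z$. It is required that, for every $n$, the system
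\begin{equation}
\partial_iz=h_i\,s(z,\xi^i),\qquad \partial_j\xi^i=h_j\,a(\xi^i,\xi^j),\qquad \partial_jh_i=h_ih_j\,b(\xi^i,\xi^j)
\label{GTW}
\end{equation}
preserve the conditions $\xi^i\in Y_z$ and be compatible by virtue of them.}

\medskip

Let $\xi^1,\dots,\xi^n$ start at generic points of components of $Y_z$ of dimensions $k_1,\dots,k_n$. Then (\ref{GTW}) yields reductions of (\ref{1}) depending on $k_1+\dots+k_n$ arbitrary functions of one variable. If $k_i=k$ for all $i$, this is the count for an integrable system in $k+2$ dimensions. The resulting multi-phase solutions obey the differential constraints $\sum_{\alpha\geq 0} B^\alpha z_{x^\alpha}=0$ for all covectors $B^\alpha$ with $(B^0+\sum\xi_\alpha B^\alpha)s=0$ on $Y_z$. These constraints include (\ref{1}).

\medskip

{\bf Theorem 2.} {\it There is a number $N=N(d,m,\delta,\rho)$ with the following property. Consider any regular reduction with more than $N$ components. Near each point of a dense subset of its domain, one can set at most $N$ of the Riemann invariants equal to constants so that the remaining reduction solves (\ref{GTW}) for an involutive constraint with $\dim W\leq N$ and $\deg P_\nu\leq N$.

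Consequently, either no regular reduction of (\ref{1}) has more than $N$ components, or for every $n$ there are $n$-component reductions depending on at least $n$ arbitrary functions of one variable. If $X_u$ and $r$ are as in Theorem 1 and (\ref{1}) is nowhere integrable, then $\dim Y_z\leq d-2$.}

\medskip

Sharp bounds can be obtained for Hirota type systems. Such a system requires the Hessian matrix $U=(F_{x^\alpha x^\beta})$ of a function $F$ to lie in a given submanifold $M$, and its quasilinear form is $\partial_\gamma U_{\alpha\beta}=\partial_\alpha U_{\gamma\beta}$. A single equation is non-degenerate if its characteristic quadric is smooth. We consider reductions with $\partial_iU\ne0$. The {\it rank} of a reduction is the rank of the map $U(R)$. A reduction is in {\it general position} if any $d+1$ of the vectors $(1,\xi^i)$ are independent.

\medskip

{\bf Theorem 3.} {\it (a) A non-degenerate Hirota type equation in three dimensions is integrable if it has one reduction with seven distinct characteristic points.

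(b) In $d+1$ dimensions, a reduction in general position with at least $2d+3$ components has rank at least $2d+1$. Suppose its rank equals $2d+1$, and let $M$ be its image. Then the characteristic variety of the system ${\rm Hess}\,F\in M$ is a rational normal curve, and for every $n$ the $n$-component reductions of this system depend on $n$ arbitrary functions of one variable.

(c) For every $d\geq2$, the second assertion of (b) fails for $2d+2$ components. In particular, seven cannot be replaced by six in (a).}

\medskip

The proof of Theorem 3 starts from Castelnuovo's lemma, an idea borrowed from the algebraization of webs \cite{CG,Tre}. Rational normal curves are known to occur as characteristic varieties of dispersionless hierarchies \cite{FKr2}.

Examples are collected in Sect.~2. Theorems 1 and 2 are proved in Sect.~3, using an algebraic lemma from the Appendix, and Theorem 3 is proved in Sect.~4.

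\section{Examples}

{\bf Example 1.} For the second dKP flow $F_{xz}=F_{xx}F_{xy}+F_{yt}$, let $\mu$ and $\lambda$ be the characteristic speeds in $y$ and $t$. It was found in \cite{FK2} that they satisfy either $\lambda=v_1\mu^2+v_2$ or $\lambda=v_1/\mu+v_2$. These relations play the role of the equations $P_\nu=0$ of Theorem 2, with $v_1,v_2$ as the new dependent variables. The first family consists of twisted cubics, as in Theorem 3(b) with $d=3$.

\medskip

{\bf Example 2.} The three-dimensional equations $\det U=1$ and $\det U={\rm tr}\,U$ are not integrable \cite{FK2,FHK}. By Theorem 3(a), in the region where the symbol is non-degenerate, they have no reductions at all with more than six distinct characteristic points.

\medskip

{\bf Example 3.} The equation
$$
F_{xy}=F_{yt}+\varphi(F_{xt}-F_{yt})
$$
is non-degenerate for $\varphi'\neq0,1$. By the conditions of \cite[Sect.~3.3]{FHK}, it is integrable exactly when $\varphi'(1-\varphi')\varphi'''=(1-2\varphi')(\varphi'')^2$. This fails, for instance, for $\varphi(\tau)=\tau^2$.

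Nevertheless, the equation has six-component reductions for every $\varphi$. Like any non-degenerate Hirota type equation in three dimensions, it has two-component reductions $U(R^1,R^2)$ depending on two arbitrary functions \cite{FHK}. Let $c_3,\dots,c_6$ be the covectors $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,1,1)$. Adding $\sum_k R^kc_k\otimes c_k$ to $U$ changes neither $F_{xy}-F_{yt}$ nor $F_{xt}-F_{yt}$. After a generic linear change of the independent variables, this gives a reduction (\ref{R}) with four additional, constant, characteristic points.

\medskip

{\bf Example 4.} The period matrices $U$ of curves of genus four form a hypersurface in the space of symmetric $4\times4$ matrices, the Schottky locus. We regard it as a four-dimensional Hirota type equation. (For a genus three analogue see \cite{CF}.) Its characteristic quadric is the quadric containing the canonical curve, and we work where this quadric is smooth.

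This equation is not integrable. Indeed, integrable non-degenerate Hirota type equations in four dimensions are of Monge--Amp\`ere type \cite{FKN}, hence algebraic. But the Schottky locus is irreducible and invariant under translations by integer symmetric matrices, so no nonzero polynomial vanishes on an open part of it.

Let $R^i$ be the branch points of a simple covering of $\mathbb P^1$ by the curve. Let $H_i$ be the value at the $i$-th ramification point of the vector of normalized holomorphic differentials. Up to constant factors, the Rauch formulae \cite{KK} read $\partial_iU=H_i\otimes H_i$ and $\partial_jH_i=\beta_{ij}H_j$. Thus we have a reduction, familiar from Whitham theory \cite{Kr}, and the number of its components is arbitrarily large. Each generator of the quadric meets the curve in three points, so at least a fifth of the components form a regular reduction.

A second quadric meets the canonical sextic in at most twelve points. Hence a reduction of this kind with thirteen or more components sweeps out an open part of the Schottky locus, and no further relation among the second derivatives of $F$ can hold. The constraint is instead the cubic $P(U,\xi)=0$ which cuts the canonical curve out of the quadric. It gives the third order equation $P(U,\partial)F=0$. So, in contrast with Example 1, the constraints need not be relations among the original variables $u$.

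\section{Multi-dimensional quasilinear systems}

We first derive (\ref{GT}). Differentiating $\Delta(u,\xi^i)=0$ with respect to $R^j$ fixes the factor in the commutativity condition:
$$
a(\xi,\eta)=-\frac{\Delta_u(\xi)\cdot r(\eta)}{\sigma(\xi,\eta)}\,(\eta-\xi).
$$
Hence $\partial_jr(\xi^i)=h_jT(\xi^i,\xi^j)$, where $T(\xi,\eta)=r_u(\xi)\cdot r(\eta)+r_\xi(\xi)\cdot a(\xi,\eta)$. Choose a constant skew form $\omega$ such that $\omega(r(\xi^i),r(\xi^j))\neq0$ for all $i\neq j$ at the point under consideration. Pairing the identity $\partial_j(h_ir(\xi^i))=\partial_i(h_jr(\xi^j))$ with $r(\xi^j)$ gives
$$
b(\xi,\eta)=\frac{\omega\big(T(\eta,\xi)-T(\xi,\eta),\,r(\eta)\big)}{\omega(r(\xi),r(\eta))}.
$$
Put $e(\xi,\eta)=\sigma(\xi,\eta)\sigma(\eta,\xi)\,\omega(r(\xi),r(\eta))$ and $e_{ij}=e(\xi^i,\xi^j)$. Conversely, any solution of (\ref{GT}) with $\xi^i\in X_u$, $h_i\ne0$ and $e_{ij}\neq0$ is a regular reduction.

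Regularity forces $\rho\geq1$, and the formulae above show that $e$, $ea$, $eb$ and $r$ are polynomials of degree at most $\kappa$ in each of $\xi,\eta$. The compatibility conditions of (\ref{GT}) say that
\begin{equation}
\begin{array}{l}
b_{ij}\,r(\xi^i)+T(\xi^i,\xi^j)\quad\hbox{is symmetric in } i,j,\\[1ex]
b_{jk}\,a_{ij}+{\cal D}_ka_{ij}\ \hbox{ and }\ b_{ij}(b_{ik}+b_{jk})+{\cal D}_kb_{ij}\quad\hbox{are symmetric in } j,k.
\end{array}
\label{comp}
\end{equation}
Here $i,j,k$ are distinct, $a_{ij}=a(\xi^i,\xi^j)$, $b_{ij}=b(\xi^i,\xi^j)$, and
$$
{\cal D}_k=r(\xi^k)\cdot\partial_u+a_{ik}\cdot\partial_{\xi^i}+a_{jk}\cdot\partial_{\xi^j}.
$$
Multiply the first line by $e_{ij}$ and the second by $e_{ij}^2e_{ik}^2e_{jk}$. Each condition then becomes a polynomial of degree at most $4\kappa$ in each of $\xi^i,\xi^j,\xi^k$, with coefficients depending only on $u$.

We use two facts. The first is a density principle.

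\medskip

$(*)$ {\it Suppose that every polynomial of degree at most $L$ which vanishes at all but two of the points $\xi^i$ vanishes on a set $Y$. Let $\Phi(\xi,\eta,\zeta)$ have degree at most $L$ in each argument and vanish at $(\xi^i,\xi^j,\xi^k)$ for all distinct $i,j,k$. Then $\Phi=0$ on $Y\times Y\times Y$. The same holds for two arguments.}

\medskip

Indeed, for fixed $j\ne k$ the polynomial $\Phi(\cdot,\xi^j,\xi^k)$ vanishes on $Y$. Now fix the first argument in $Y$ and repeat with the second argument, then with the third.

The second fact is Darboux's theorem \cite[Livre III, Ch.~I]{Darboux}. Suppose that for each unknown $y$ the derivatives $\partial_jy$, $j\in I_y$, are given functions of the unknowns. Suppose also that for distinct $j,k\in I_y$ the derivative $\partial_k\partial_jy$ can be computed from the system and is identically symmetric in $j,k$. Then there is a unique local solution with each $y$ prescribed on the subspace $R^j=0$, $j\in I_y$.

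For the systems (\ref{GT}) and (\ref{GTW}), the data are the value of $u$ or $z$ at one point, together with $\xi^i$ and $h_i$ on the $R^i$-axis. The functions $h_i$ are absorbed by reparametrizing the $R^i$. So each $\xi^i$ contributes as many arbitrary functions as the dimension of the variety on which it moves.

\medskip

{\bf Proof of Theorem 1.} If a linear form annihilates all the $r(\xi^i)$, then by hypothesis it annihilates $r$ on $X_u$, so it is zero. Thus $u(R)$ is a submersion, and its image is open. The conditions (\ref{comp}) hold on the given reduction. By $(*)$ they hold on $X_u\times X_u\times X_u$ for all $u$ in the image.

The system (\ref{GT}) preserves $\Delta(u,\xi^i)=0$ by the choice of $a$. Since $X_u$ is irreducible and $e_{12}\ne 0$, we have $e\ne0$ at generic pairs of points of $X_u$. Darboux's theorem now gives $(d-1)n$ arbitrary functions for every $n$.

If $d=2$, B\'ezout's theorem shows that a polynomial of degree at most $4\kappa$ either vanishes on $X_u$ or has at most $4\kappa\delta$ zeros there. This gives the bound $4\kappa\delta+3$. For an $m\times m$ system we have $\delta=m$ and $\rho=m-1$, so this bound equals $12m^2-4m+3\leq12m^2$. The spanning condition is automatic in this case: a generic line meets $X_u$ in $m$ distinct points, and the corresponding vectors $r$ are eigenvectors of a matrix pencil with distinct eigenvalues. $\square$

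\medskip

{\bf Proof of Theorem 2.} Let $S_t$ be the space of polynomials in $\xi$ of degree at most $t$. Put
$$
w_D=m+(\dim S_D)^2,\qquad f(D)=(2w_D+1)\kappa+D^d .
$$
Let $N_0$ be the number given for this $f$ by the Lemma of the Appendix, and let $N=w_{N_0}$, so that $N\geq N_0$.

\medskip

{\it Step 1: the varieties $Y$.} For a set of indices $J$, let $V_t(J,R)\subset S_t$ consist of the polynomials vanishing at $\xi^i(R)$ for all $i\in J$. Consider, for all $J,t,t',D$, the dimensions of $V_t$, of $S_{t'}V_D$ and of $V_t+S_{t'}V_D$. Consider also the rank of the map $R\mapsto(u,V_D)$ in the directions $R^j$, $j\in J$. Each of these countably many numbers is locally constant on an open dense set. By Baire's theorem, the points $R_0$ near which each of them is constant are dense. Fix such a point.

The Lemma, applied to the points $\xi^i(R_0)$, gives a degree $D\leq N_0$ and a set $J$ omitting at most $N_0$ indices. The set $J$ is nonempty because $n>N$. With $L=f(D)$, the following holds.

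\medskip

$(**)$ {\it Every polynomial of degree at most $L$ which vanishes at all but at most $L$ of the points $\xi^i$, $i\in J$, lies in the ideal generated by $V_D=V_D(J,R)$.}

\medskip

This property amounts to finitely many equalities between the dimensions listed above, so it persists near $R_0$. From now on $R^k=R^k_0$ for $k\notin J$, and all indices lie in $J$.

Choose a basis $P_\nu$ of $V_D$ in which each $P_\nu$ is a fixed monomial plus a combination of the monomials from a fixed complementary set. Let $v(R)$ be the coefficients of these combinations. The map $\phi=(u,v)$ has constant rank, so it is locally a submersion onto a manifold $W$ of dimension $w\leq w_D\leq N$. Let $\tau$ be a local right inverse of $\phi$ with $\tau(z_0)=R_0$, where $z_0=\phi(R_0)$.

The $P_\nu$ are now functions of $z\in W$. Let $Y_z$ be their common zero set. By $(**)$, for $t\leq L$ the space $V_t$ consists of the elements of $S_t$ vanishing on $Y_z$. It therefore depends only on $z$, and does so holomorphically. Since $\Delta\in V_\delta$, we have $Y_z\subset X_u$.

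The degrees of the irreducible components of $Y_z$ add up to at most $D^d$, and a variety of degree $t$ is cut out by polynomials of degree at most $t$ \cite{Heintz}. So for each component there is a polynomial of degree at most $D^d\leq L$ which vanishes on all the other components but not on this one. By $(**)$, this polynomial is nonzero at more than $L$ of the points $\xi^i$. Hence every component contains more than $L$ characteristic points. In particular, no component is a point.

\medskip

{\it Step 2: the vector field $s$.} For $z\in W$ and $\eta\in\mathbb C^d$, consider the following linear equations for $s\in T_zW$:
\begin{equation}
u_z\cdot s=r(\eta),\qquad
E_\nu:=e(\xi,\eta)\,s\cdot\partial_zP_\nu+(ea)(\xi,\eta)\cdot\partial_\xi P_\nu\in V_{D+\kappa}.
\label{lin}
\end{equation}
Here $E_\nu$ is regarded as a polynomial in $\xi$. The coefficients of these equations are holomorphic in $z$, and are polynomials of degree at most $\kappa$ in $\eta$.

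For $\eta=\xi^j$ the vector $s=\partial_j\phi/h_j$ is a solution. Indeed, differentiating $P_\nu(\phi,\xi^i)=0$ with respect to $R^j$ shows that $E_\nu$ vanishes at all $\xi^i$ with $i\neq j$, and $(**)$ applies.

This solution is unique. A solution $s$ of the homogeneous equations has $u_z\cdot s=0$, and $s\cdot\partial_zP_\nu$ vanishes at all $\xi^i$ with $i\neq j$, because $e_{ij}\ne0$. By $(**)$, $s\cdot\partial_zP_\nu\in V_D$. But this polynomial involves only the complementary monomials, so it is zero. Thus both the $u$- and the $v$-components of $s$ vanish.

The minors of order $w+1$ of the augmented matrix of (\ref{lin}) have degree at most $(w+1)\kappa\leq L$ in $\eta$. They vanish at every $\xi^j$, hence on $Y_z$. Take $w$ generic constant combinations of the equations (\ref{lin}). By uniqueness, their determinant $g(z,\eta)$ is nonzero at all the $\xi^j$. Cramer's rule gives $s(z,\eta)=\hat s(z,\eta)/g(z,\eta)$, where $\hat s$ and $g$ have degree at most $w\kappa$ in $\eta$. This vector solves all of (\ref{lin}) whenever $\eta\in Y_z$ and $g\neq0$. Since $\partial_j\phi=h_js(\phi,\xi^j)$, the given reduction solves (\ref{GTW}).

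\medskip

{\it Step 3: compatibility.} The compatibility conditions of (\ref{GTW}) consist of the second line of (\ref{comp}), together with the symmetry in $i,j$ of
$$
b_{ij}\,s(z,\xi^i)+s_z(z,\xi^i)\cdot s(z,\xi^j)+s_\xi(z,\xi^i)\cdot a_{ij}.
$$
After multiplication by $e_{ij}\,g(z,\xi^i)^2g(z,\xi^j)^2$, the latter condition is a polynomial of degree at most $(2w+1)\kappa\leq L$ in each point. Also $4\kappa\leq L$. All these conditions hold on the given reduction. By $(*)$ and $(**)$, they hold for arbitrary points of $Y_z$, for every $z\in W$.

\medskip

{\it Step 4: invariance of $Y$ and the count of functions.} Let ${\cal Y}=\{(z,\xi):\xi\in Y_z\}$. For a holomorphic section $\eta(z)\in Y_z$ with $g\neq0$, consider the vector field
$$
Z_\eta=s(z,\eta)\cdot\partial_z+a(\xi,\eta)\cdot\partial_\xi
$$
on the part of $W\times\mathbb C^d$ where $e(\xi,\eta)\neq0$. We have $Z_\eta P_\nu=E_\nu/e$. By (\ref{lin}), $(**)$ and the constancy of dimensions, this is a combination of the $P_\mu$ with holomorphic coefficients. So the flow of $Z_\eta$ preserves $\cal Y$.

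Apply this to the sections $\eta_j=\xi^j\circ\tau$. The fields $Z_{\eta_j}$ project to vector fields on $W$ which span $TW$. Let $\xi$ be a smooth point of $Y_{z_0}$ with $e(\xi,\xi^j)\neq0$ for all $j$. Composing $w$ of these flows identifies $\cal Y$, near $(z_0,\xi)$, with $W\times Y_{z_0}$. In particular, $\cal Y$ is a manifold there, and a section passes through each of its points. It follows that (\ref{GTW}) preserves the conditions $\xi^i\in Y_z$.

Every component of $Y_{z_0}$ contains at least two characteristic points. Hence $g$ and $e(\cdot,\xi^j)$ do not vanish identically on any component, and $e$ does not vanish identically on any product of two components. So, for every $n$, a generic $n$-tuple of points on any chosen components is admissible as initial data. In local coordinates on $\cal Y$, Darboux's theorem applies and gives $k_1+\dots+k_n\geq n$ arbitrary functions.

Finally, let $X_u$ and $r$ be as in Theorem 1, and suppose that $Y_z$ has a component of dimension $d-1$. By the product structure this remains true for nearby $z$, so $Y_z=X_u$. Then $(**)$ implies the hypothesis of Theorem 1, and (\ref{1}) is integrable on an open set. $\square$

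\section{Hirota type systems}

In this section $x,y,z$ denote vectors in $\mathbb C^{d+1}$, and $xy=\frac12(x\otimes y+y\otimes x)$. On a reduction, the tensor $(1,\xi^i)\otimes\partial_iU$ is totally symmetric. So $\partial_iU=H_i^2$ for a multiple $H_i$ of $(1,\xi^i)$. Commutativity says that $\partial_jH_i$ is a combination of $H_i$ and $H_j$. The identity $\partial_j(H_i^2)=\partial_i(H_j^2)$ then gives the well-known Egorov form of the equations (see \cite{PT}),
\begin{equation}
\partial_iU=H_i^2,\qquad \partial_jH_i=\beta_{ij}H_j,\qquad\beta_{ij}=\beta_{ji}.
\label{E}
\end{equation}
Their compatibility conditions are $\partial_k\beta_{ij}=\beta_{ik}\beta_{jk}$ for distinct $i,j,k$. Conversely, any solution of (\ref{E}) with $U\in M$ defines a reduction.

We need the following classical facts about points in general position in $\mathbb P^d$ \cite{GH}. Any $2d+1$ such points impose independent conditions on quadrics. If at least $2d+3$ of them impose only $2d+1$ conditions, they lie on a rational normal curve (Castelnuovo's lemma). Through $d+3$ of them passes a unique rational normal curve. The ideal of such a curve is generated by quadrics, on which the curve imposes $2d+1$ conditions.

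We also need an interpolation remark. {\it If a polynomial in $k$ variables, of degree at most $l$ in each, vanishes at all $k$-tuples of distinct elements of a set of $l+k$ numbers, then it is zero.} Indeed, its product with the Vandermonde determinant has degree less than $l+k$ in each variable and vanishes on the whole grid.

\medskip

{\bf Proof of Theorem 3(b).} The rank of the reduction is the dimension of the span of the $H_i^2$. This is the number of conditions that the characteristic points impose on quadrics, so it is at least $2d+1$. Suppose equality holds. Then the points lie on a rational normal curve $C$, and $T_UM$ is spanned by the squares of the points of $C$. As $C$ is cut out by quadrics, it coincides with the characteristic variety $\{x:x^2\in T_UM\}$. Thus $C$ depends only on $U\in M$, and it does so holomorphically.

Let $M$ be given by $d(d-1)/2$ independent equations $G(U)=0$, and put $Q(x,y)=G'(xy)$. Parametrize $C$ by a vector polynomial $x(p)$ of degree $d$, so that the characteristic points have finite parameters $p_i$. Write $x=x(p)$, $y=x(q)$, $z=x(t)$.

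Quadrics correspond to symmetric polynomials of degree at most $d$ in each of $p,q$, and those containing $C$ correspond to multiples of $(p-q)^2$. So, at a given $U$, a constant linear change of $G$ brings the components of $Q$ to the form
$$
Q_{\mu\nu}(x,y)=(p-q)^2(p+q)^\mu(pq)^\nu,\qquad\mu+\nu\leq d-2 .
$$

Put $B(p,q)=G''(x^2,y^2)$. It is symmetric and has degree at most $2d$ in each variable. Applying $\partial_i\partial_j$ to $G(U)=0$ gives
$$
G''(H_i^2,H_j^2)+2\beta_{ij}Q(H_i,H_j)=0 .
$$
Hence, for $\mu+\nu\leq d-3$, the polynomials $B_{\mu+1,\nu}-(p+q)B_{\mu\nu}$ and $B_{\mu,\nu+1}-pqB_{\mu\nu}$ vanish at $(p_i,p_j)$ for all $i\neq j$. They have degree at most $2d+1$ in each variable, and there are at least $2d+3$ points. So they vanish identically. Therefore $B_{00}$ has degree at most $d+2$ in each variable, and
\begin{equation}
G''(x^2,y^2)+2\beta(x,y)Q(x,y)=0,\qquad\beta(x,y)=-\frac{B_{00}(p,q)}{2(p-q)^2},
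\label{two}
\end{equation}
for all distinct $x,y\in C$. We extend $\beta$ to the cone over $C$ by homogeneity of degree one in each argument. On the reduction, $\beta_{ij}=\beta(H_i,H_j)$.

Now define
\begin{equation}
K(x,y,z)=G'''(x^2,y^2,z^2)+2\sum_{\rm cyc}\Big(\beta(x,y)\,G''(xy,z^2)+\beta(x,z)\beta(y,z)\,Q(x,y)\Big).
\label{K}
\end{equation}
Substitute $x=H_i$, $y=H_j$ in (\ref{two}), and differentiate with respect to $R^k$ by means of (\ref{E}). This gives
\begin{equation}
K(H_i,H_j,H_k)+2\big(\partial_k\beta_{ij}-\beta_{ik}\beta_{jk}\big)\,Q(H_i,H_j)=0 .
\label{three}
\end{equation}
On the given reduction the bracket vanishes, so $K$ vanishes at all triples $(p_i,p_j,p_k)$ with distinct indices.

We claim that $K$ is a polynomial in $p,q,t$. The terms which may be singular at $p=q\neq t$ are
$$
2\beta(x,y)\big[G''(xy,z^2)+\beta(x,z)Q(y,z)+\beta(y,z)Q(x,z)\big].
$$
The square bracket is symmetric in $p,q$, and it vanishes at $p=q$ by (\ref{two}). So it is divisible by $(p-q)^2$, which cancels the pole of $\beta(x,y)$. By symmetry, the rational function $K$ has no poles in codimension one, and the claim follows.

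Since $\beta(x,y)=O(p^d)$ as $p\to\infty$, every term of (\ref{K}) is $O(p^{2d})$. Thus $K$ has degree at most $2d$ in each variable. The interpolation remark, with $l=2d$ and $k=3$, gives $K\equiv0$ at every point of $M$.

For any $n$, consider now (\ref{E}) with $\beta_{ij}=\beta(H_i,H_j)$ as a system for $U\in M$ and $H_i$ in the cone over $C$. By (\ref{two}), it preserves the equations $Q(H_i,H_i)=0$ of the cone. By (\ref{three}) and $K\equiv0$, it is compatible. The cone is two-dimensional, so Darboux's theorem gives $2n$ arbitrary functions of one variable. Of these, $n$ are absorbed by reparametrizing the $R^i$. $\square$

\medskip

{\bf Proof of Theorem 3(a).} Distinct points of a smooth conic are in general position, and the rank cannot exceed $\dim M=5$. So (b) applies with $d=2$, and the image of the reduction is an open part of the equation. $\square$

\medskip

{\bf Proof of Theorem 3(c).} Take $2d+2$ distinct points on a rational normal curve. Their squares satisfy a single linear relation, and all its coefficients are nonzero. So we can choose representatives $c_i$ with $\sum c_i^2=0$. Put $\theta=(R^1-R^2)^2$ and
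$$
H_1=c_1\cos\theta-c_2\sin\theta,\qquad H_2=c_1\sin\theta+c_2\cos\theta,\qquad H_k=c_k\quad(k\geq3).
$$
These vectors solve (\ref{E}) with $\beta_{12}=2(R^1-R^2)$ and all other $\beta_{ij}=0$. Since $\sum H_i^2=0$ identically, near $R=0$ we obtain a reduction in general position of rank $2d+1$. Let $M$ be its image.

At $R=0$ all second derivatives of $U(R)$ vanish. Hence $G''$ vanishes on the tangent space, and (\ref{two}) holds there with $\beta\equiv0$. On the other hand, $\partial_1^2\partial_2U=4c_1c_2$ at $R=0$. Applying $\partial_1^2\partial_2$ to $G(U)=0$ gives
$$
K(c_1,c_1,c_2)=G'''(c_1^2,c_1^2,c_2^2)=-4Q(c_1,c_2)\neq0 .
$$

Suppose that the system ${\rm Hess}\,F\in M$ had a reduction in general position with $2d+3$ components. By the proof of (b), on an open set of $R$ the form $Q$ would vanish on the rational normal curve through $H_1,\dots,H_{d+3}$, the relation (\ref{two}) would hold, and $K$ would vanish. These are holomorphic identities in $R$, so they would extend to $R=0$. This is a contradiction. $\square$

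\medskip

{\bf Remark.} For $d=2$, the $35$ coefficients of $K$ are the integrability conditions found by computer algebra in \cite{FHK}.

For a single non-degenerate Hirota type equation in any dimension, the first relation in (\ref{two}) can serve as the definition of $\beta$. Then $K\,Q(x,y)Q(y,z)Q(x,z)$ has degree four in each argument, and (\ref{three}) remains valid. So for these equations the degree $4\kappa$ in Theorem 1 can be lowered to $4$. A smooth quadric surface carries $25$ independent quartics. Hence, in four dimensions, it suffices to have one regular reduction with $27$ characteristic points, any $25$ of which impose independent conditions on quartics.

\section{Appendix}

Here we prove the lemma used in Sect.~3. The termination argument is that of Seidenberg's theorem on the length of ascending chains of polynomial ideals \cite{Seid}.

\medskip

{\bf Lemma.} {\it Let $f$ be a function on the positive integers with $f(D)\geq D$. There is a number $N_0=N_0(d,f)$ with the following property. From any finite subset of $\mathbb C^d$ one can delete at most $N_0$ points, leaving a set $\Gamma$, and choose $D\leq N_0$, so that every polynomial of degree at most $f(D)$ which vanishes at all but at most $f(D)$ points of $\Gamma$ lies in the ideal generated by the polynomials of degree at most $D$ vanishing on $\Gamma$.}

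\medskip

{\bf Proof.} Put $D_0=1$ and $D_{k+1}=f(D_k)$, and let $\Gamma_0$ be the given set. Denote by $I_k$ the ideal generated by the polynomials of degree at most $D_k$ vanishing on $\Gamma_k$.

If the pair $(\Gamma_k,D_k)$ does not have the required property, there is a polynomial $P\notin I_k$ of degree at most $D_{k+1}$ which vanishes at all but at most $D_{k+1}$ points of $\Gamma_k$. Put $\Gamma_{k+1}=\Gamma_k\cap\{P=0\}$. Then $I_{k+1}$ contains both $I_k$ and $P$.

Fix a monomial order compatible with the degree. The normal form of $P$ modulo $I_k$ is a nonzero element of $I_{k+1}$. Its leading monomial $m_k$ has degree at most $D_{k+1}$ and is not the leading monomial of any element of $I_k$. In particular, $m_k$ is divisible by none of $m_0,\dots,m_{k-1}$.

The sequences of monomials with these degree bounds and this non-divisibility property form a finitely branching tree, which depends only on $d$ and $f$. By Dickson's lemma the tree has no infinite branch, so by K\"onig's lemma it has a finite height $l$. The process therefore stops after at most $l$ steps, and one can take $N_0=D_0+\dots+D_l$. $\square$

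\section{Concluding remarks}

The arbitrary functions required by the integrability test need not be assumed. They are produced by any single regular reduction with sufficiently many components. The variety on which the characteristic points of that reduction lie determines whether the equation itself is integrable, or only a constrained version of it.

Three matters remain open. First, the bound $N$ of Theorem 2 comes from a Noetherian argument and is presumably far from optimal. We have sharp bounds only in the setting of Theorem 3. Second, the characteristic variety of the first order system $\sum B^\alpha z_{x^\alpha}=0$ contains $Y_z$, and we have proved equality only in that same setting. In general, the lower dimension of a constraint refers to $Y_z$ and to the count of its reductions. Third, Theorems 1 and 2 say nothing about resonant reductions, in which a secant through two characteristic points is tangent to the dispersion variety.

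\end{document}
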